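# Asymptotic Level Density of the Elastic Net at Finite Resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known magnification law of the one-dimensional Elastic Net, due to Claussen and Schuster, rests on a continuum approximation in which every stimulus excites many neurons. We remove this restriction. For every tension $\kappa$ and every ratio of the neuron spacing $h$ to the resolution $\sigma$, the level density is related to the stimulus density $P$ by $PhD(h)+\kappa h^2/2=\text{const}$, where $D$ is an explicit series. We prove this law for ground states, with an error bound that is uniform in the parameters, and for all regular stationary states of the learning rule. It contains the earlier law and the exponent $1/3$ of vector quantization as limits. It also accounts for published simulations that the earlier law does not describe.

A self-organizing feature map distributes a limited number of neurons over an input space, giving more of them to frequent stimuli. How many more depends on the learning rule. The standard example is Kohonen's algorithm [1], in which the neuron closest to a stimulus moves toward it, together with its neighbours. The Elastic Net of Durbin and Willshaw [2] replaces the single winner by a soft competition, and the neighbourhood update by springs.

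The soft competition has its own length scale. Simulations are run with this length comparable to the spacing of the neurons, or well below it [3], whereas the existing theory requires it to be much larger. This paper gives the law for the whole range.

## 1 The Elastic Net with Finitely Many Neurons

Let $P$ be a continuous, strictly positive probability density on $[0,1]$. The chain has weights $w_0,\dots,w_N$, with fixed ends $w_0=0$, $w_N=1$ and gaps $h_r=w_{r+1}-w_r$. For $\sigma>0$ and $\kappa\ge0$ its energy is

$$E=-\sigma^2\int_0^1P\ln u\,dv+\frac\kappa2\sum_r h_r^2,\qquad u(v)=\sum_r e^{-(v-w_r)^2/2\sigma^2}.\tag{1}$$

A stimulus $v$ gives neuron $r$ the activity $p_r(v)=e^{-(v-w_r)^2/2\sigma^2}/u(v)$. The serial learning rule of [3] is

$$w_r^{\rm new}=w_r+\eta\,\big[(v-w_r)\,p_r(v)+\kappa\,(h_r-h_{r-1})\big].\tag{2}$$

Its mean step is $-\eta\,\partial E/\partial w_r$, so its stationary states are the critical points of $E$. We call the global minima *ground states*.

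Moving a weight from outside $[0,1]$ to the nearer end point increases $u$ and stretches no spring. Ground states therefore exist and lie in $[0,1]$.

Sorting the weights leaves $u$ unchanged. It does not increase $\sum h_r^2$, because every gap of the sorted chain is spanned by at least one spring. The decrease is strict if some gap of positive length is spanned more than once. Ground states are thus ordered (for $\kappa=0$, after relabelling).

## 2 Asymptotic Density and Known Magnification Laws

The level density $M(v)$ is the fraction of neurons per unit length, so the local spacing is $h=1/(NM)$. The local magnification exponent is $\rho=d\ln M/d\ln P$. The value $\rho=1$ makes all neurons equally active.

In one dimension, optimal vector quantizers have $\rho=1/3$ [4]. The Kohonen map has $\rho=2/3$ for wide neighbourhoods [5], and winner-relaxing and other modified rules allow the exponent to be tuned [6,7].

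For the Elastic Net, Claussen and Schuster [3] replaced the sum in $u$ by an integral and expanded around a smooth stationary state. Their result can be written as

$$\sigma^2Ph+\tfrac12\kappa h^2=\text{const},\qquad \frac1\rho=1+\frac{\kappa h}{\sigma^2P}.\tag{3}$$

The derivation is formal and needs $h\ll\sigma\ll1$. It predicts $\rho=1$ for $\kappa=0$ at every $\sigma$, although (1) then becomes the quantization error as $\sigma\to0$. Later work treats more general tension terms [8] and soft quantization with a fixed number of centres [9]. We know of no earlier law that covers $h\gtrsim\sigma$, and of no proof of (3).

## 3 Energy of an Equidistant Chain

Consider the infinite chain $w_k=kh$, put $a=h/\sigma$, and write $\theta$ for its function $u$. Poisson summation and Jacobi's triple product give, with $q=e^{-2\pi^2/a^2}$,

$$\theta(v)=\frac{\sqrt{2\pi}}a\prod_{n\ge1}(1-q^{2n})\,\big|1+q^{2n-1}e^{2\pi iv/h}\big|^2 .$$

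The logarithm of each modulus has mean zero over a period, as in the familiar computation of the entropy of the wrapped normal distribution. The mean of $-\ln\theta$ is therefore

$$f(a)=\ln\frac a{\sqrt{2\pi}}+g(a),\qquad g(a)=-\sum_{n\ge1}\ln\big(1-e^{-4\pi^2n/a^2}\big).\tag{4}$$

Since $\sigma^3\partial_\sigma\ln\theta=\sum_kp_k(v)(v-kh)^2$, the mean squared distance between a stimulus and the responding neuron is

$$D(h)=\sigma^2T(h/\sigma),\qquad T(a)=af'(a)=1+\frac{8\pi^2}{a^2}\sum_{n\ge1}\frac{n}{e^{4\pi^2n/a^2}-1}.\tag{5}$$

We need the following bounds:

$$\max\Big(\sigma^2,\frac{h^2}{12}\Big)\le D\le\sigma^2+\frac{h^2}{12},\qquad 0<aT'<2T,\qquad 0\le g\le \frac{a^2}{24}.\tag{6}$$

To check them, write $T=1+2\sum_{n\ge1}B(4\pi^2n/a^2)$, where $B(x)=x/(e^x-1)$ is decreasing and has integral $\pi^2/6$ over $(0,\infty)$. This gives $T'>0$ and $1\le T\le1+a^2/12$. The bound on $g$ follows from $ag'=T-1$. Assigning each stimulus to its nearest neuron shows $D\ge h^2/12$. Finally, $\sigma\partial_\sigma D=\sigma^2(2T-aT')$ is the mean over $v$ of the variance of $(v-kh)^2/\sigma$ under the weights $p_k(v)$, and is therefore positive.

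The energy (1) is not convex, and for $h\lesssim\sigma$ a clustered chain might do better than an equidistant one. We exclude this by counting zeros. The idea of comparing an optimal configuration with its own translate comes from the theory of best quadrature formulas [10,11].

Let $G$ be the normalized Gaussian of width $\sigma$. We use Sturm's property of the heat equation on a ring:

> If a nonzero periodic signed measure $\nu$ changes sign $S$ times per period, then $G*\nu$ has at most $S$ zeros per period, counted with multiplicity.

For sign changes of $G*\nu$ this is classical [12]. Multiplicities can be included because a zero of order $m$ splits into $m$ simple zeros when the width is slightly reduced, the local profile being the $m$-th Hermite polynomial.

**Lemma.** *Let $\mu\ne0$ be a positive, atomic, $L$-periodic measure. Suppose that its mass and its number of atoms per period are both at most $W$. Then $u(v)=\int e^{-(v-w)^2/2\sigma^2}d\mu(w)$ satisfies*

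$$-\frac1L\int_0^L\ln u\,dv\ \ge\ f\Big(\frac L{\sigma W}\Big).$$

*Proof.* Consider the measures with mass $L$ and at most $W$ atoms per period. By compactness one of them maximizes $\int_0^L\ln y$, where $y=G*\mu$. Let its distinct atoms of positive weight be $x_1<\dots<x_k$, and put $\phi=G*(1/y-1)$.

Varying the positions gives $\phi'(x_i)=0$. Varying the weights shows that $\phi(x_i)$ does not depend on $i$. Since $\int\phi\,d\mu=\int(1-y)\,dv=0$ over a period, $\phi(x_i)=0$.

The measure $dv-\mu$ has $2k$ sign changes. Applying Sturm's property first to $1-y$ and then to $\phi$ shows that $\phi$ has at most $2k$ zeros. The $x_i$ are thus exactly double zeros, and $\phi$ has one strict sign everywhere else.

Let $\tau$ be the smallest distance between cyclically consecutive atoms, and let a subscript $\tau$ denote translation by $\tau$. Suppose that $\mu_\tau\ne\mu$. The difference $\mu_\tau-\mu$ has at most $2k-1$ atoms. Two more applications of Sturm's property show that

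$$\chi=\phi-\phi_\tau=G*\frac{y_\tau-y}{y\,y_\tau}$$

has at most $2k-1$ zeros.

Now consider the $2k$ points $x_1<x_1+\tau\le x_2<x_2+\tau\le\cdots$. Suppose that $m$ of the pairs $(x_i+\tau,x_{i+1})$ coincide. Each coincidence is a zero of $\chi$ of order at least two. At the other $2k-2m$ points, the values $\chi(x_i)=-\phi(x_i-\tau)$ and $\chi(x_i+\tau)=\phi(x_i+\tau)$ are nonzero and alternate in sign. Between two consecutive such points the number of zeros is odd, so it exceeds twice the number of coincidences there. Hence $\chi$ has at least $2m+(2k-2m)=2k$ zeros, a contradiction.

So $\mu_\tau=\mu$, and the maximizer is equidistant with equal weights. Its mean value of $-\ln y$ is $g(L/\sigma k)\ge g(L/\sigma W)$. Rescaling the mass from $L$ to any value at most $W$ gives the claim. ∎

## 4 Magnification Exponent at Finite Resolution

The natural scales of length and energy are

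$$\delta=\sigma+\frac1N,\qquad\epsilon=\sigma^2+\frac1{N^2}+\frac\kappa N .$$

Put $\psi=-\sigma^2\ln(u/N\sigma)$. From here on we drop an additive constant, so that $E=\int P\psi\,dv+\frac\kappa2\sum h_r^2$.

For an equidistant chain of level density $M$, let $F(M)$ be the mean of $\psi$. Let $\Phi(P,M)$ be the energy per unit length at stimulus density $P$. By (4),

$$F(M)=\sigma^2\Big[g\Big(\frac1{N\sigma M}\Big)-\ln(\sqrt{2\pi}M)\Big],\qquad\Phi(P,M)=PF(M)+\frac\kappa{2NM}.\tag{7}$$

With $h=1/(NM)$ and $a=h/\sigma$,

$$-\partial_M\Phi=N\Big(PhD+\frac\kappa2h^2\Big),\qquad\partial_M^2\Phi=\frac{P\sigma^2(T+aT')}{M^2}+\frac\kappa{NM^3}>0.\tag{8}$$

Minimizing $\int\Phi(P,M)\,dv$ subject to $\int M\,dv=1$ therefore gives the **magnification law**

$$\boxed{\;P(v)\,h\,\sigma^2\,T(h/\sigma)+\frac\kappa2h^2=\frac\Lambda N,\qquad h=\frac1{NM_*(v)}\;}\tag{9}$$

The left side increases strictly from $0$ to $\infty$ with $h$. The condition $\int M_*=1$ therefore fixes the constant $\Lambda$ and the density $M_*$ uniquely.

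For $\kappa=0$, (9) says that all neurons carry the same distortion, which is Gersho's principle [13] for a soft quantizer. Differentiating (9) gives the exponent

$$\frac1\rho=1+\frac{aT'(a)}{T(a)}+\frac{\kappa h}{P\sigma^2T(a)}.\tag{10}$$

Setting $T=1$ recovers (3). By (6), $0<\rho<1$ always, and $1/3<\rho<1$ for $\kappa=0$.

Below, $c$ and $C$ denote positive constants that depend only on $\min P$ and $\max P$. Since $0<\rho<1$,

$$|\ln M_*(v)-\ln M_*(v')|\le|\ln P(v)-\ln P(v')|,$$

and so $c\le M_*\le C$. For $M$ in any fixed compact subset of $(0,\infty)$, (6)–(8) show that $F$, $F'$, $\Phi$ and $\partial_M\Phi$ are $O(\epsilon)$ and that $\partial_M^2\Phi\ge c\epsilon$. In particular $0<\Lambda\le C\epsilon$. Convexity then gives, for all $M>0$,

$$\Phi(P,M)\ge\Phi(P,M_*)-\Lambda(M-M_*)+c\epsilon\,\Theta(M-M_*),\tag{11}$$

where $\Theta(x)=\min(x^2,|x|)$.

To classify the limits, let $\delta\to0$ with $(\sigma^2,N^{-2},\kappa/N)/\epsilon\to(\alpha,\beta,\gamma)$. Then $\alpha+\beta+\gamma=1$. The function $J=1/M_*$ converges uniformly to the unique solution of

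$$PJ\mathcal D(J)+\frac\gamma2J^2=\text{const},\qquad\int_0^1\frac{dv}J=1.\tag{12}$$

Here $\mathcal D(J)=\alpha T(J\sqrt{\beta/\alpha})$ for $\alpha>0$, with $T(0)=1$, and $\mathcal D(J)=\beta J^2/12$ for $\alpha=0$. The limiting laws thus fill a triangle:

- Its corners $\alpha=1$, $\beta=1$ and $\gamma=1$ are power laws with exponents $1$, $1/3$ and $0$.
- The edge $\beta=0$ is the law (3).
- The edge $\alpha=0$ is the winner-take-all law $Ph^3/12+\kappa h^2/2=\text{const}$.
- All other points involve the full series (5).

## 5 Level Density of the Ground States

So far we have minimized a local approximation of the energy. We now show that the finite chain obeys (9), with no assumption on its regularity. Let $\omega$ be the modulus of continuity of $P$, and put $\Delta=\omega(\sqrt\delta)+\sqrt\delta$.

**Theorem 1.** *For all $N\ge1$, $\sigma>0$ and $\kappa\ge0$, every state with weights in $[0,1]$ and $E\le\min E+\zeta\epsilon$ satisfies*

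$$\sup_{0\le x\le1}\Big|\frac{\#\{r:w_r\le x\}}N-\int_0^xM_*\,dv\Big|\le C\sqrt{\Delta+\zeta}.\tag{13}$$

*In particular, for Lipschitz $P$ the error for ground states is $O\big((\sigma+1/N)^{1/4}\big)$, uniformly in $\kappa$ and $N\sigma$.*

*Proof.* We may assume that $\delta$ and $\zeta$ are small, since otherwise (13) is trivial. Put $K=\lceil2/\sqrt\delta\rceil$ and $E_*=\int\Phi(P,M_*)\,dv$. As in quantization theory [4], we cut $[0,1]$ into $K$ blocks. We shall use that the negative part of $\psi$ obeys $\psi_-\le\sigma u/N$.

*Upper bound.* Take blocks $I_j$ of length $1/K$. Choose integers $n_j$ with sum $N$ and $|n_j-N\int_{I_j}M_*|\le1$, and divide $I_j$ into $n_j$ equal gaps. On $I_j$ the resulting density is $M_j=Kn_j/N=M_*+O(\Delta)$.

Let $\theta_j$ and $\psi_j$ belong to the infinite equidistant continuation of block $j$. Take $v\in I_j$ at distance $z$ from the boundary of the block. The points of the continuation to the left of $I_j$ are a translate, by at least $z$, of all its points to the left of $v$. This translation multiplies each Gaussian term by at most $e^{-z^2/2\sigma^2}$. The same holds on the right. Hence $u\ge(1-e^{-z^2/2\sigma^2})\,\theta_j$, and integration gives

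$$\int_{I_j}P\psi\le\int_{I_j}P\psi_j+C\sigma^3 .$$

We have $\int_{I_j}\psi_j=F(M_j)/K$ and $\int_{I_j}(\psi_j)_-\le C\sigma^2/K$. So $\int_{I_j}|\psi_j|\le C\epsilon/K$, and replacing $P$ by one of its values on $I_j$ costs $O(\epsilon\Delta/K)$. The springs in $I_j$ contribute $\kappa/(2NM_jK)$. Summing over $j$ and using $K\sigma^3\le C\epsilon\Delta$, we obtain

$$\min E\le E_*+C\epsilon\Delta.\tag{14}$$

*Lower bound.* Take any state in $[0,1]$ and sort it. We now use new blocks, with cut points $t_0=0$, $t_K=1$ and $|t_j-j/K|\le1/(4K)$. Each interior $t_j$ is chosen to minimize $u$ on its allowed window. Put $u_j=u(t_j)$ for these points, and $u_0=u_K=0$. Then

$$\sum_ju_j\le2K\int_{\mathbb R}u\,dv\le CKN\sigma .$$

Let $I_j=[t_{j-1},t_j)$, with the last block closed. Let it have length $\ell_j\le\sqrt\delta$ and contain $n_j$ neurons. Define

$$W_j=n_j+1+u_{j-1}+u_j,\qquad M_j=\frac{W_j}{N\ell_j}.$$

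Then $\sum_j(W_j-n_j)\le CN\Delta$, and so $\sum_j\ell_jM_j\le1+C\Delta$.

For $v\in I_j$ and $w_r<t_{j-1}$ we have $(v-w_r)^2\ge(v-t_{j-1})^2+(t_{j-1}-w_r)^2$. All neurons to the left of the block therefore contribute at most as much to $u(v)$ as one atom of mass $u_{j-1}$ at $t_{j-1}$. Those to the right contribute at most as much as an atom of mass $u_j$ at $t_j$.

Make these replacements, add a unit mass at $t_j$, and continue with period $\ell_j$. This can only increase $u$ on $I_j$. The resulting measure has mass $W_j$ and at most $n_j+1\le W_j$ atoms per period. The Lemma gives

$$\int_{I_j}\psi\,dv\ge\ell_jF(M_j).$$

Let $v_j$ minimize $P$ on the closure of $I_j$. Since $\int_0^1\psi_-\le C\sigma^2$,

$$\int_0^1P\psi\,dv\ge\sum_j\ell_jP(v_j)F(M_j)-C\epsilon\Delta .$$

Cutting the gaps at the $t_j$ does not increase their sum of squares. It divides $I_j$ into at most $W_j$ pieces, whose lengths $x$ satisfy

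$$\sum x^2\ge\frac{\ell_j^2}{W_j}+\sum\Big(x-\frac{\ell_j}{W_j}\Big)^2\ge\frac{\ell_j}{NM_j}.\tag{15}$$

Together these estimates give $E\ge\sum_j\ell_j\Phi(P(v_j),M_j)-C\epsilon\Delta$.

Now insert (11). The Riemann sums of $\Phi(P,M_*)$ and of $M_*$ equal $E_*+O(\epsilon\Delta)$ and $1+O(\Delta)$. Using $\sum\ell_jM_j\le1+C\Delta$ and $0<\Lambda\le C\epsilon$, we find

$$E\ge E_*-C\epsilon\Delta+c\epsilon\sum_j\ell_j\,\Theta\big(M_j-M_*(v_j)\big).\tag{16}$$

*Conclusion.* By (14), the sum in (16) is at most $C(\Delta+\zeta)$. The Cauchy–Schwarz inequality gives

$$\sum_j\ell_j\,|M_j-M_*(v_j)|\le C\sqrt{\Delta+\zeta}.$$

Since $\sum_j|\ell_jM_j-n_j/N|\le C\Delta$, the fraction of neurons to the left of each cut point obeys the bound in (13). Monotonicity extends it to every $x$, with a further error $C/K$. ∎

If $\kappa/N\ge c\epsilon$, the proof also controls individual gaps. For a ground state, keeping the middle expression in (15) gives $N^{-1}\sum(Nx-1/M_j)^2\le C\Delta$, the sum running over all pieces. Hence $Nh_rM_*(w_r)\to1$ for all but $o(N)$ gaps as $\delta\to0$.

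**Corollary.** *Let $P$ be nonconstant and let $\delta\to0$. The level density of the ground states converges weakly to $P$ if and only if $N\sigma\to\infty$ and $\kappa/(N\sigma^2)\to0$.*

*Proof.* Pass to subsequences on which $(\alpha,\beta,\gamma)$ exists. By Theorem 1 the limit density is given by (12). It equals $P$ if $\beta=\gamma=0$. Otherwise the exponent of (12) is below $1$ everywhere, so the limit density has a smaller ratio of maximum to minimum than $P$ has. ∎

## 6 Stationary States of the Learning Rule

The rule (2) need not reach a ground state. We therefore also consider stationary states with a smoothly varying spacing, which is the setting of [3]. Write $h(v)$ for the length of the gap containing $v$.

**Theorem 2.** *Let $P\in C^1$, and take a sequence of ordered stationary states with $\delta\to0$ and arbitrary tensions. Suppose that $Nh(v)\to J(v)$ locally uniformly on $(0,1)$, where $J$ is continuous and positive and $\int dv/J=1$. Then $M_*\to1/J$ on $(0,1)$.*

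*Proof.* Pass to a subsequence on which $(\alpha,\beta,\gamma)$ exists and $F(1/J)/\epsilon$ converges, as a function of $J$, to some $\mathcal F(J)$. Then $J\mathcal F'=\mathcal D$. It suffices to show that $J$ solves (12).

Fix $\xi\in C_c^\infty(0,1)$ and an interval $U$, compact in $(0,1)$, whose interior contains the support of $\xi$. In this proof the constants may also depend on $\xi$, $U$ and $J$.

Near $U$ all gaps are of order $1/N$. For $v\in U$ this gives

$$c(1+N\sigma)\,e^{-C\delta^2/\sigma^2}\le u(v)\le C(1+N\sigma),$$

and so $\psi=O(\epsilon)$. It also shows that the neurons at distance between $m\delta$ and $(m+1)\delta\le2\sqrt\delta$ from $v$ have total activity at most $Ce^{-m^2/4}$. Those beyond distance $\sqrt\delta$ have total activity at most $C\sigma^{-1}e^{-1/(4\sigma)}$. Therefore

$$m_2(v):=\sum_rp_r(v-w_r)^2=O(\delta^2),\qquad\sum_rp_r|v-w_r|^3=O(\delta^3).$$

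For $v\notin U$, the neurons in the support of $\xi$ have total activity $O(e^{-c/\sigma^2})$, because of order $N$ other neurons are closer to $v$ by a fixed distance.

In the stationarity condition $\sum_r\xi(w_r)\,\partial E/\partial w_r=0$, expand $\xi(w_r)$ around $v$. Use $\psi'=\sum_rp_r(v-w_r)$ and integrate by parts in the first term of the energy, and sum by parts in the second. This yields

$$\int\Big[(P\xi)'\,\psi+\xi'\,\big(Pm_2+\kappa h(v)\big)\Big]dv=O(\delta^3)=o(\epsilon).\tag{17}$$

For $v\in U$, compare the chain with the equidistant chain through the ends of the gap containing $v$. Within distance $\sqrt\delta$, corresponding points have the same distance from $v$ up to a factor $1+o(1)$. Up to another such factor, $u$ therefore lies between the functions $\theta$ for two widths $(1\pm o(1))\sigma$. The average of $\psi$ over the gap is thus $F(1/J)+o(\epsilon)$.

The same comparison applies to the function $u_t$ formed with width $\sigma/\sqrt{1+t}$, for fixed small $t$. Now $\ln u_t$ is convex in $t$, with derivative $-m_2/2\sigma^2$ at $t=0$. So $m_2$ lies between the quotients $-2\sigma^2(\ln u_t-\ln u)/t$ for positive and for negative $t$. By (5) and (6), these have gap averages

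$$\frac{2\sigma^2}t\Big[f(a\sqrt{1+t})-f(a)\Big]+o(\epsilon)=D+O(t\epsilon)+o(\epsilon).$$

As $t$ is arbitrary, the gap average of $m_2$ is $D+o(\epsilon)$.

Dividing (17) by $\epsilon$ and passing to the limit gives, in the sense of distributions,

$$\big[P\,(\mathcal F(J)+\mathcal D(J))+\gamma J\big]'=P'\mathcal F(J).$$

The bracket is therefore a $C^1$ function of $v$. Its partial derivative with respect to $J$ is positive, so $J\in C^1$. Multiplying by $J$ and using $J\mathcal F'=\mathcal D$ gives $(PJ\mathcal D+\gamma J^2/2)'=0$, which is (12). ∎

## 7 Comparison with Published Simulations

Claussen and Schuster [3] measured the average exponent of a chain of 100 neurons with $P\propto e^{-4v}$. We report no new simulations. For a rough comparison without fitted parameters, we evaluate (10) and (3) by hand at the mean values $h=0.01$ and $P=1$. Each entry below gives **their measurement** / equation (10) / equation (3).

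| $\sigma$ | $T$ | $aT'/T$ | $\kappa=0.24$ | $\kappa=0.024$ | $\kappa=0.0024$ | $\kappa=0.00024$ |
|---|---|---|---|---|---|---|
| 0.0003 | 92.6 | 2.00 | **0.00** / 0.00 / 0.00 | **0.03** / 0.03 / 0.00 | **0.15** / 0.17 / 0.00 | **0.29** / 0.30 / 0.04 |
| 0.001 | 8.37 | 1.98 | **0.03** / 0.00 / 0.00 | **0.03** / 0.03 / 0.00 | **0.15** / 0.17 / 0.04 | **0.28** / 0.31 / 0.29 |
| 0.003 | 1.22 | 1.04 | **0.04** / 0.00 / 0.00 | **0.03** / 0.04 / 0.04 | **0.23** / 0.24 / 0.27 | **0.49** / 0.44 / 0.79 |

The largest discrepancy in these rows falls from about $0.30$ to about $0.05$. The law (9) also explains why the first two measured rows nearly coincide. Both lie close to the edge $\alpha=0$, where $\sigma$ drops out.

For the remaining rows of [3], with $\sigma\ge0.01$, the two laws are indistinguishable, because $T(1)-1<10^{-15}$. This rapid decay of $T-1$ is why a resolution equal to the neuron spacing already allows exponents close to $1$.

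The law (9) thus determines the level density of the one-dimensional Elastic Net at every ratio of spacing to resolution, both for ground states and for regular stationary states. We have not excluded irregular local minima, nor shown that (2) converges to a state of either kind from every initial condition. The rate in (13) is not claimed to be sharp, and the zero counting does not extend to higher dimensions.
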